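\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\AGL{\mathrm{AGL}}\newcommand\Aut{\mathrm{Aut}}\newcommand\Out{\mathrm{Out}}
\newcommand\GL{\mathrm{GL}}\newcommand\SL{\mathrm{SL}}\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}\newcommand\PSU{\mathrm{PSU}}
\newcommand\PGaL{\mathrm{P\Gamma L}}\newcommand\PGaU{\mathrm{P\Gamma U}}
\newcommand\Sym{\mathrm{Sym}}\newcommand\Syl{\mathrm{Syl}}\newcommand\diag{\mathrm{diag}}
\newcommand\FF{\mathbb{F}}\newcommand\KK{\mathbb{K}}\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathsf{C}}\newcommand\ZZ{\mathsf{Z}}\newcommand\ii{\mathrm{i}}
\newcommand\la{\langle}\newcommand\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
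\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Maximal subgroups of symmetric groups as perfect codes]{Which maximal subgroups of symmetric groups are perfect codes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of a finite group $G$ is a perfect code of $G$ if it is an efficient dominating set of some Cayley graph of $G$. Xia, Zhang and Zhang asked whether a maximal subgroup of $S_n$ can fail to be a perfect code. We show that infinitely many do, among them $\PGaL_2(289)<S_{290}$. Apart from the almost simple primitive groups that are not $2$-transitive, we decide the question for every maximal subgroup of $S_n$, and find exactly three families of exceptions. We also prove that $\AGL_d(q)$ is a perfect code of $S_{q^d}$ for all $d$ and $q$, and determine when $L\wr K$ is a perfect code of $H\wr K$. The exceptions come from a square root of the Frobenius map.
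\end{abstract}

\maketitle

\section{Introduction}

A set $C$ of vertices of a graph is a \emph{perfect code} if the closed neighbourhoods of the vertices in $C$ partition the vertex set. The notion goes back to Biggs~\cite{B1973}, and for Hamming graphs it gives the perfect single-error-correcting codes. Following Huang, Xia and Zhou~\cite{HBZ2018}, a subgroup $H$ of a finite group $G$ is called a \emph{perfect code of $G$} if it is a perfect code in some Cayley graph of $G$. This happens precisely when $H$ has an inverse-closed transversal in $G$ (see~\cite{CWX2020}).

Qiao, Su, Xia, Zhang and Zhou~\cite{QSXZZ} studied this property for maximal subgroups. They proved that point stabilizers are perfect codes in primitive groups of all types other than $\mathrm{AS}$ and $\mathrm{PA}$, and they settled the almost simple groups with socle $\PSL_2(q)$. For symmetric groups they took up the following question of Xia, Zhang and Zhang.

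\begin{question}[{\cite[Question~1.9]{XZZ}}]\label{ques:1}
Is every maximal subgroup of $S_n$ a perfect code of $S_n$?
\end{question}

The answer is known to be positive for $n\leq9$, for intransitive subgroups and for $\AGL_1(p)$ by~\cite{XZZ}, and for $\AGL_2(q)$ with $q\equiv3\pmod4$ by~\cite[Theorem~1.7]{QSXZZ}. Subgroups of $S_n$ with cyclic Sylow $2$-subgroups, and some related classes, are considered in~\cite{SKB}.

By the O'Nan--Scott theorem (see~\cite{LPS1987}), a maximal subgroup of $S_n$ other than $A_n$ is intransitive, imprimitive, or primitive of affine, product, diagonal or almost simple type. Our main result deals completely with the first five classes and with all $2$-transitive groups.

\begin{theorem}\label{thm:main}
Let $M$ be a maximal subgroup of $S_n$. If $M$ is primitive and almost simple, assume that it is $2$-transitive. Then $M$ is not a perfect code of $S_n$ if and only if one of the following holds, where $q=p^f$ for a prime $p\equiv1\pmod8$:
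\begin{enumerate}[\rm(a)]
\item $M=\PGaL_d(q)$ and $n=(q^d-1)/(q-1)$, with $d$ and $f$ even;
\item $M=T^2.(\Out(T)\times S_2)$ and $n=|T|$, where $T=\PSL_2(q)$ with $f$ even;
\item $M=T^2.(\Out(T)\times S_2)$ and $n=|T|$, where $T=\PSU_3(q)$ with $q\equiv1\pmod3$.
\end{enumerate}
All the groups in {\rm(a)--(c)} are maximal in $S_n$.
\end{theorem}

\begin{corollary}\label{cor:main}
The answer to Question~$\ref{ques:1}$ is negative for infinitely many $n$, including $n=290$. It is positive whenever $n$ is a prime power.
\end{corollary}

The case $n=290$ can be checked in a few lines; see Example~\ref{ex:290}. We do not settle the almost simple primitive groups that are not $2$-transitive.

Our starting point is the criterion by local complements in~\cite{QSXZZ}. Section~\ref{sec:3} gives ways to find such complements in a permutation group, and a way to construct extensions without them. In Section~\ref{sec:4} we treat the imprimitive, product and affine classes. In particular, we remove both restrictions $d=2$ and $q\equiv3\pmod4$ from~\cite[Theorem~1.7]{QSXZZ}.

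\begin{theorem}\label{thm:AGL}
For every $d\geq1$ and every prime power $q$, the group $\AGL_d(q)$ is a perfect code of $S_{q^d}$.
\end{theorem}

In Section~\ref{sec:5} we construct permutations that square to a Frobenius map and respect the relevant $2$-subgroups. They exist because an integer congruent to $1$ modulo $8$ is a $2$-adic square. The construction is elementary, but it is in the spirit of the result of Broto, M{\o}ller and Oliver~\cite{BMO2012} that $2$-fusion in a group of Lie type over $\FF_q$, $q$ odd, depends only on $2$-adic properties of $q$. Section~\ref{sec:6} concerns $2$-transitive groups, and its main result is the following.

\begin{theorem}\label{thm:PGaL}
Let $d\geq2$, let $q=p^f$ with $p$ prime, and let $n=(q^d-1)/(q-1)$. Then $\PGaL_d(q)$ is not a perfect code of $S_n$ if and only if $p\equiv1\pmod8$ and $f$ is even.
\end{theorem}

Section~\ref{sec:7} handles the diagonal class and completes the proof of Theorem~\ref{thm:main}. Finally, Section~\ref{sec:8} turns to point stabilizers in primitive groups of type $\mathrm{PA}$. By~\cite[Lemma~7.1 and Theorem~7.2]{QSXZZ}, $L\wr K$ is a perfect code of $H\wr K$ if $L$ is a perfect code of $H$, or if $K=S_2$ and $4\nmid|L|$. We give the exact condition.

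\begin{theorem}\label{thm:PA}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item Let $G$ be a primitive group of type $\mathrm{PA}$ with socle $N$. If some involution of $G/N$ moves every simple factor of $N$, then the point stabilizers are perfect codes of $G$.
\item Let $L\leq H$ and $K\leq S_k$. Then $L\wr K$ is a perfect code of $H\wr K$ if and only if $L$ is a perfect code of $H$ or $K$ contains a fixed-point-free involution.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:2}

We write $m_2$ and $m_{2'}$ for the $2$-part and the odd part of a positive integer $m$, and $\ZZ(G)$, $G'$ and $\CC_G(X)$ for the center, the derived subgroup and the centralizer. The four-group counts as dihedral. A \emph{double} of a finite $2$-group $Q$ is a group $P$ containing $Q$ with index $2$. It \emph{splits} if $P\setminus Q$ contains an involution. If $P$ is non-split, then each $P_0\leq P$ with $P_0\not\leq Q$ is a non-split double of $P_0\cap Q$.

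The first lemma combines~\cite[Theorem~1.1]{Z2023} and~\cite[Theorem~3.1]{QSXZZ}. We use it throughout without reference.

\begin{lemma}\label{lm:criterion}
Let $H\leq G$ and $Q\in\Syl_2(H)$. Then $H$ is a perfect code of $G$ if and only if every double of $Q$ in $G$ splits.
\end{lemma}

The next one is a special case of the Diamond Lemma~\cite[Lemma~4.1]{QSXZZ}.

\begin{lemma}\label{lm:diamond}
Let $H\leq\Sym(\Omega)$ be transitive and let $\omega\in\Omega$. If $H_\omega$ is a perfect code of $\Sym(\Omega\setminus\{\omega\})$, then $H$ is a perfect code of $\Sym(\Omega)$.
\end{lemma}

\begin{lemma}\label{lm:cyclic}
Let $P$ be a non-split double of a cyclic $2$-group $Q$. Then $Q\neq1$, and $P$ is cyclic or generalized quaternion. If $P$ acts by automorphisms on a cyclic group on which $Q$ is faithful, then $P$ is cyclic.
\end{lemma}

\begin{proof}
The involutions of $P$ lie in $Q$, so there is exactly one, and~\cite[III.8.2]{H1967} applies. In the last statement $P$ is also faithful, and hence abelian.
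\end{proof}

\begin{notation}\label{nota:q}
For $q=p^f$ with $p$ prime, write $f_2=2^j$ and $r=p^{f_{2'}}$, so that $q=r^{2^j}$. Let $\phi$ be the map $v\mapsto v^r$, applied entrywise to vectors and matrices.
\end{notation}

If $p$ is odd, then $r\equiv p\pmod8$. Moreover, for $i\geq1$ neither of $r^{2^{i-1}}\pm1$ is divisible by $c=(r^{2^i}-1)_2$. Thus $r$ has order $2^i$ modulo $c$, and $-1$ is not a power of $r$ modulo $c$.

\begin{lemma}\label{lm:Jacobi}
Let $r>1$ be odd, and let $\rho\in\{r,-r\}$ with $\rho\equiv1\pmod8$. Let $(r^k-1)_{2'}=\delta m$, where $k\geq1$ and $\delta\in\{1,3\}$. Suppose that $v\mapsto v^\rho$ is an even permutation of $C_m$. Then $r\equiv1\pmod8$ if $\delta=1$, and $r\equiv1\pmod3$ if $\delta=3$.
\end{lemma}

\begin{proof}
By the Zolotarev--Frobenius lemma, the sign of the permutation is the Jacobi symbol $(\frac{\rho}{m})$. This equals $(\frac mr)$ by quadratic reciprocity. Since $(\frac2r)=1$ and $r^k-1\equiv-1\pmod r$, we obtain $(\frac{-\delta}{r})=(\frac mr)=1$, and the result follows.
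\end{proof}

\section{Criteria for splitting and for extending actions}\label{sec:3}

In this section $P$ is a double of a $2$-group $Q$, and all sets are finite.

\begin{lemma}\label{lm:split}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item If a homomorphism $P\to X$ maps $Q$ onto a Sylow $2$-subgroup of $X$, then its kernel is not contained in $Q$.
\item If $P$ acts on a set $Y$ on which $B\leq Q$ is semiregular with an odd number of orbits, then $P=BP_\omega$ and $B\cap P_\omega=1$ for some $\omega\in Y$. In particular, if $B\trianglelefteq P$ and $P/B$ splits over $Q/B$, then $P$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $P$ and $Q$ have the same image. In (b), each $P$-orbit has length $2^i|B|$ for some $i\geq0$, and $i=0$ occurs since $|Y|/|B|$ is odd.
\end{proof}

Call a $Q$-set \emph{extendable} if the action of $Q$ extends to an action of $P$. The point of the next lemma is that $P$ need not respect the group structure of $U$ or its orbits.

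\begin{lemma}\label{lm:cancel}
Let $Q$ act by automorphisms on a group $U$ of odd order, and let $U\rtimes Q$ act on a set $X$ with $U$ semiregular. If the $Q$-sets $X$ and $U$ are extendable, then so is the set $Y$ of $U$-orbits on $X$.
\end{lemma}

\begin{proof}
A $U$-orbit has odd size, so its stabilizer in $Q$ fixes one of its points. Hence there is a $Q$-invariant set of representatives for the $U$-orbits, and $X\cong U\times Y$ as $Q$-sets.

We work in the Burnside ring of $Q$, which has the transitive $Q$-sets as a $\Z$-basis. Let $\mathcal R$ be the subring spanned by the extendable sets. For a transitive $Q$-set $Z$, let $Z^*$ be its twist by an element of $P\setminus Q$. A transitive $P$-set restricts either to some $Z$ with $Z=Z^*$ or to some $Z+Z^*$, and every $Z+Z^*$ arises by inducing $Z$ to $P$. So $\mathcal R$ has one basis element for each pair $\{Z,Z^*\}$, namely $Z$ if $Z$ is extendable and $Z+Z^*$ otherwise. It follows that a $Q$-set is extendable as soon as an odd multiple of it lies in $\mathcal R$.

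An element of the Burnside ring is determined by the numbers of fixed points of the subgroups of $Q$. Therefore $\prod_{R\leq Q}(U-|\CC_U(R)|)=0$. Expanding gives $g(U)U=m$ for some $g\in\Z[x]$ and some odd integer $m$. Then $mY=g(U)X\in\mathcal R$.
\end{proof}

\begin{lemma}\label{lm:nonsplit}
Let $H\leq\Sym(\Omega)$ and $Q\in\Syl_2(H)$. Suppose that $P$ has a normal subgroup $N<Q$ with $P/N$ cyclic. If $\Omega$ is extendable, then $H$ is not a perfect code of $\Sym(\Omega)$.
\end{lemma}

\begin{proof}
Each element of $P\setminus Q$ generates $P/N$, which has order at least $4$. So $P$ is non-split. The kernel of $P$ on $\Omega$ meets $Q$ trivially, and is therefore trivial.
\end{proof}

For cyclic $Q$, this use of a square root of a generator appears in~\cite{SKB}.

\section{Wreath products, affine groups and proof of Theorem~\ref{thm:AGL}}\label{sec:4}

\begin{lemma}\label{lm:imprimitive}
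For $a,b\geq2$, the imprimitive group $S_a\wr S_b$ is a perfect code of $S_{ab}$.
\end{lemma}

\begin{proof}
Let $a=\sum_{i\in I}2^i$ and $b=\sum_{k\in J}2^k$ be the binary expansions, and let $W_i\in\Syl_2(S_{2^i})$. Then $Q=\prod_{k\in J}\big((\prod_{i\in I}W_i)\wr W_k\big)$ is a Sylow $2$-subgroup of $S_a\wr S_b$. It has one orbit $\Omega_{ik}$, of length $2^{i+k}$, for each $(i,k)\in I\times J$. On $\Omega_{ik}$ it induces $W_i\wr W_k\in\Syl_2(\Sym(\Omega_{ik}))$.

Let $P$ be a double of $Q$ in $S_{ab}$. We claim that $P$ fixes each $\Omega_{ik}$. If $|I|=1$, the lengths are distinct. Let $|I|\geq2$, and call two distinct orbits \emph{linked} if $Q$ does not induce on their union the direct product of its two constituents. Then $\Omega_{ik}$ and $\Omega_{i'k'}$ are linked if and only if $k=k'\geq1$. The orbits linked to no other are the $\Omega_{i0}$, and these have distinct lengths. For $k\geq1$, the orbit $\Omega_{ik}$ and those linked to it cover $a2^k$ points, which determines $k$ and then $i$. As $P$ preserves lengths and linkage, the claim follows.

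Hence $P\leq X:=\prod_{i,k}(W_i\wr W_k)$. Fix $i_0\in I$, and let $Y$ be the product of the top groups of the factors with $i\neq i_0$. Then $Q\cap Y=1$ and $QY=X$. So $P=Q(P\cap Y)$ splits.
\end{proof}

\begin{lemma}\label{lm:product}
For $m\geq5$ and $k\geq2$, the group $S_m\wr S_k$ in product action is a perfect code of $S_{m^k}$.
\end{lemma}

\begin{proof}
Let $h=\lfloor m/2\rfloor$, and take the Sylow $2$-subgroup $Q=(C_2\wr W)\wr W^*$, where $W\in\Syl_2(S_h)$ and $W^*\in\Syl_2(S_k)$. Let $P$ be a double of $Q$ in $S_{m^k}$. Let $\Sigma$ consist of the $hk$ elements of $Q$ that apply a transposition to a single coordinate. An element outside the base group $S_m^k$ fixes at most $m^{k-1}$ points, so $\Sigma$ is the set of elements of $Q$ with exactly $(m-2)m^{k-1}$ fixed points. The product of two distinct members of $\Sigma$ fixes $(m-4)m^{k-1}$ points if they act on the same coordinate, and $(m-2)^2m^{k-2}$ points otherwise.

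Conjugation on $\Sigma$ thus gives a homomorphism $P\to S_h\wr S_k$, which maps $Q$ onto a Sylow $2$-subgroup. By Lemma~\ref{lm:split}(a), some $a\in P\setminus Q$ centralizes the elementary abelian group $B=\la\Sigma\ra$. The $B$-orbit of a point is determined by the members of $\Sigma$ that move it, so $a$ preserves each $B$-orbit. On each orbit $a$ centralizes a transitive elementary abelian group, and so acts as one of its elements. Hence $a^2=1$.
\end{proof}

We recall the Sylow $2$-subgroups of $\GL_d(q)$ for odd $q$ from~\cite{CF1964}.

\begin{notation}\label{nota:GL}
Let $\varepsilon=1$ if $q\equiv1\pmod4$ and $\varepsilon=2$ if $q\equiv3\pmod4$. Put $c=(q^\varepsilon-1)_2$. Write $V=\FF_q^d=V_0\oplus V_1\oplus\dots\oplus V_k$, where $\dim V_0<\varepsilon$ and $V_i=\FF_{q^\varepsilon}$ for $i\geq1$. For $i\geq1$, let $B_i\cong C_c$ be the Sylow $2$-subgroup of $\FF_{q^\varepsilon}^\times$ acting on $V_i$. Let $B_0=\{\pm1\}$ act on $V_0$; we omit $V_0$ and $B_0$ if $V_0=0$. Put $B=B_0\times\dots\times B_k$ and
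\[
R=B\rtimes\big(\mathrm{Gal}(\FF_{q^\varepsilon}/\FF_q)\wr W\big)\in\Syl_2(\GL_d(q)),\quad\text{where }W\in\Syl_2(S_k).
\]
Let $\Sigma=\{B_1,\dots,B_k\}$ if $\varepsilon=1$. If $\varepsilon=2$, let $\Sigma$ be the set of elements of order $4$ in $B_1\cup\dots\cup B_k$, paired by inversion.
\end{notation}

Conjugation on $\Sigma$ maps $R$ onto a Sylow $2$-subgroup of $C_\varepsilon\wr S_k$, with kernel $B$. A vector lies in a regular $B$-orbit if and only if all its components are nonzero, so the number of regular $B$-orbits on $V$ is odd.

\begin{lemma}\label{lm:generators}
Under Notation~$\ref{nota:GL}$, the generators of $B_1,\dots,B_k$ are precisely the elements of $R$ of order $c$ whose fixed space has codimension $\varepsilon$.
\end{lemma}

\begin{proof}
Let $g$ be such an element. A cycle of $g$ of length $\ell$ on $\{V_1,\dots,V_k\}$ contributes at least $\varepsilon(\ell-1)$ to the codimension, with equality only if $g^\ell$ is trivial on these summands. A non-trivial cycle would thus force $g^2=1$, whereas $c\geq4$. So $g$ preserves each $V_i$, and the case $\varepsilon=1$ follows. If $\varepsilon=2$, then $c\geq8$, and the elements of the semidihedral group $B_i\rtimes\mathrm{Gal}(\FF_{q^2}/\FF_q)$ outside $B_i$ have order at most $4$. Hence $g$ acts on some $V_i$ as a generator of $B_i$, and then trivially on the other summands. The converse is clear.
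\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:AGL}$]
Let $V=\FF_q^d$ and $Q\in\Syl_2(\GL_d(q))$. By Lemma~\ref{lm:diamond}, it suffices to show that each double $P\leq\Sym(V)$ of $Q$ fixing $0$ splits.

Let $q$ be even. Then $Q$ is the unitriangular group of a flag $0=F_0<\dots<F_d=V$, and its orbits in $F_i\setminus F_{i-1}$ have length $q^{i-1}$. So $P$ acts on $\prod_{i=1}^d(F_i\setminus F_{i-1})$. This is a set of ordered bases, on which $Q$ is semiregular with $(q-1)^d$ orbits. Lemma~\ref{lm:split}(b) shows that $P$ splits.

Let $q$ be odd and $Q=R$. Conjugation preserves orders and numbers of fixed points, so $P$ permutes $B_1,\dots,B_k$ by Lemma~\ref{lm:generators}. By Lemma~\ref{lm:split}(a), the kernel of $P$ on $\Sigma$ is a double of $B$. It splits by Lemma~\ref{lm:split}(b), applied to the union of the regular $B$-orbits.
\end{proof}

\section{Square roots of the Frobenius map}\label{sec:5}

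We begin with an example that shows the idea.

\begin{example}\label{ex:290}
Identify the projective line over $\FF_{289}$ with $\{0,\infty\}\cup(\Z_{32}\times\Z_9)$. A Sylow $2$-subgroup $Q$ of $\PGaL_2(289)$ is generated by
\[
x\colon(u,v)\mapsto(u+1,v),\quad w\colon(u,v)\mapsto(-u,-v),\quad\phi\colon(u,v)\mapsto(17u,-v),
\]
where $w$ interchanges $0$ and $\infty$. Let $a$ fix $0$ and $\infty$ and send $(u,v)$ to $(9u,v^\pi)$, where $\pi=(1\,2\,8\,7)(3\,4\,6\,5)$. Then $x^a=x^9$, $w^a=w$ and $a^2=\phi$. So $Q\la a\ra/\la x,w\ra\cong C_4$, and $\PGaL_2(289)$ is not a perfect code of $S_{290}$ by Lemma~\ref{lm:nonsplit}.
\end{example}

For the rest of this section let $r\equiv1\pmod8$ be a prime power. Fix $\ii\in\FF_r$ with $\ii^2=-1$, and a $2$-adic integer $\ell\equiv1\pmod4$ with $\ell^2=r$. Let $\KK=\bigcup_{m\geq0}\FF_{r^{2^m}}$, a field in which every element is a square. Then $\KK^\times=\mu\times O$, where $\mu$ and $O$ consist of the elements of $2$-power order and of odd order respectively.

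\begin{lemma}\label{lm:theta}
There is a permutation $\theta$ of $\KK$, fixing $0$ and $1$ and preserving $O$, such that
\[
\theta^2=\phi,\quad\theta(v^{-1})=\theta(v)^{-1}\quad\text{and}\quad\theta(\zeta v)=\zeta^\ell\theta(v)\quad\text{for }v\in\KK^\times,\ \zeta\in\mu.
\]
\end{lemma}

\begin{proof}
The group $O$ is the restricted direct product of cyclic groups $O_m$, $m\geq0$, of the pairwise coprime orders $|O_0|=(r-1)_{2'}$ and $|O_m|=(r^{2^{m-1}}+1)/2$. Let $m\geq1$. Since $\phi^{2^{m-1}}$ inverts $O_m$, all cycles of $\phi$ on $O_m\setminus\{1\}$ have length $2^m$. Their number is $(r^{2^{m-1}}-1)/2^{m+1}$, which is even because $r\equiv1\pmod8$. Interleaving these cycles in pairs gives a permutation $\theta_m$ of $O_m$ fixing $1$ with $\theta_m^2=\phi$. It commutes with inversion, which is one of its powers. Now let $\theta$ act componentwise, as $\zeta\mapsto\zeta^\ell$ on $\mu$, trivially on $O_0$, and as $\theta_m$ on $O_m$.
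\end{proof}

Note that $\theta$ commutes with $\phi$ and with multiplication by $\ii$. On monomial matrices with nonzero entries in $\mu$, applying $\theta$ entrywise is a group automorphism $s\mapsto s^\theta$. Let $\Lambda_2$ be the group of such matrices in $\SL_2(\KK)$. The next two lemmas use coordinates modelled on Euler angles.

\begin{lemma}\label{lm:SL2}
There is a permutation $\Theta$ of $\SL_2(\KK)$ with $\Theta^2=\phi$ that preserves the set of diagonal matrices, commutes with inversion and transposition, and satisfies $\Theta(sgt)=s^\theta\Theta(g)t^\theta$ for $g\in\SL_2(\KK)$ and $s,t\in\Lambda_2$.
\end{lemma}

\begin{proof}
Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since $g^{\mathsf T}=Jg^{-1}J^{-1}$ and $gt=(t^{-1}g^{-1})^{-1}$, the identities need only be checked for inversion and left multiplication. If $g$ has a zero entry, apply $\theta$ entrywise. By Lemma~\ref{lm:theta}, the result has determinant $1$ and the identities hold.

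The matrices with no zero entry are those of the form
\[
[x,y,u]=\begin{pmatrix}x\alpha&y\beta\\-y^{-1}\beta&x^{-1}\alpha\end{pmatrix},\quad\alpha=\frac{u+u^{-1}}2,\quad\beta=\frac{u-u^{-1}}{2\ii},
\]
with $x,y,u\in\KK^\times$ and $u^4\neq1$. Indeed, the matrix determines $\alpha$ and $\beta$ up to sign, and $u=\alpha+\ii\beta$. So the parameters are unique up to the relations
\[
[x,y,u]=[-x,y,-u^{-1}]=[x,-y,u^{-1}].
\]
Hence $\Theta([x,y,u])=[\theta(x),\theta(y),\theta(u)]$ is well defined, and $\Theta^2=\phi$. The identities follow from Lemma~\ref{lm:theta} and the formulas
\begin{gather*}
[x,y,u]^{-1}=[x^{-1},-y,u],\qquad J[x,y,u]=[y^{-1},x^{-1},\ii u],\\
\diag(\zeta,\zeta^{-1})[x,y,u]=[\zeta x,\zeta y,u].\qedhere
\end{gather*}
\end{proof}

Let $\mathcal L\cong\GL_2(\KK)$ be the block diagonal subgroup of $\SL_3(\KK)$ with blocks of sizes $2$ and $1$. Let $\Lambda_3$ be the group of monomial matrices in $\mathcal L$ with nonzero entries in $\mu$, and let
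\[
\mathcal X=\{X\in\SL_3(\KK)\mid X_{33}(X^{-1})_{33}\neq1\}.
\]
Matrices act on column vectors, with standard basis $e_1,e_2,e_3$.

\begin{lemma}\label{lm:SL3}
Each of $\mathcal L$ and $\mathcal X$ has a permutation $\Theta$ with $\Theta^2=\phi$ that commutes with inversion and transposition and satisfies $\Theta(sXt)=s^\theta\Theta(X)t^\theta$ for $s,t\in\Lambda_3$.
\end{lemma}

\begin{proof}
Let $G_1$ and $G_2$ be the upper left and lower right copies of $\SL_2(\KK)$, each with the permutation of Lemma~\ref{lm:SL2}. Put $b(x)=\diag(x,x,x^{-2})$ and $z=b(-1)\in\ZZ(G_1)$. Then $\Lambda_3$ is generated by $\Lambda_2\leq G_1$ and $b(\mu)$. An element of $\mathcal L$ is $b(x)g$ with $g\in G_1$, where $(x,g)$ is unique up to replacement by $(-x,zg)$. So $\Theta(b(x)g)=b(\theta(x))\Theta(g)$ is well defined, and it has the required properties.

Let $\mathcal K$ be the set of $\kappa\in G_2$ with $\kappa_{23}=-\kappa_{32}\neq0$. These are the non-diagonal elements of $G_2$ that are conjugated to their transposes by $\diag(1,\ii,-\ii)$. Hence $\Theta$ preserves $\mathcal K$. We claim that $\mathcal X=G_1\mathcal KG_1$, and that each $X\in\mathcal X$ has exactly two such factorizations, $g\kappa h$ and $(gz)\kappa^{\mathsf T}(zh)$.

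In any factorization, $\kappa_{33}=X_{33}$, $\kappa_{22}=(X^{-1})_{33}$ and $\kappa_{23}^2=1-X_{33}(X^{-1})_{33}$. So $G_1\mathcal KG_1\subseteq\mathcal X$, and for $X\in\mathcal X$ there are two candidates for $\kappa$. Fix one. The group $\SL_2(\KK)$ is regular on the pairs of a row and a column of length $2$ with a given nonzero product. Hence there is a unique $g\in G_1$ such that $Y=g^{-1}Xh^{-1}$ has the same last column as $\kappa$, and $Y^{-1}$ has the same last row as $\kappa^{-1}$; this condition does not involve $h\in G_1$. Likewise there is a unique $h$ for which the same holds with rows and columns interchanged. Then $Y$ and $\kappa$ agree on $e_3$ and on $\kappa^{-1}e_3$, which span $\la e_2,e_3\ra$. So they have the same last two columns, and similarly the same last two rows. Comparing determinants gives $Y=\kappa$. As $z\kappa^{\mathsf T}z=\kappa$, the claim follows.

Thus $\Theta(g\kappa h)=\Theta(g)\Theta(\kappa)\Theta(h)$ is well defined on $\mathcal X$. By Lemma~\ref{lm:SL2}, it squares to $\phi$ and is compatible with inversion, transposition and multiplication by $\Lambda_2$. For $\zeta\in\mu$, put $s=\diag(\zeta^{-1},\zeta,1)\in G_1$ and $t=\diag(1,\zeta,\zeta^{-1})\in G_2$. Since $ts^{-2}$ centralizes $G_2$, we have
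\[
b(\zeta)g\kappa h=(gs)(t\kappa t)(s^{-2}h)\quad\text{with }t\kappa t\in\mathcal K.
\]
Using this identity for $\zeta$ and for $\zeta^\ell$ gives $\Theta(b(\zeta)X)=b(\zeta^\ell)\Theta(X)$. The identity for right multiplication follows by inversion.
\end{proof}

\section{$2$-transitive groups and proof of Theorem~\ref{thm:PGaL}}\label{sec:6}

We use Notation~\ref{nota:q} and write $\nu_m=(q^m-1)/(q-1)$. By Lang's theorem, every involution in $\PGaL_d(q)\setminus\PGL_d(q)$ is conjugate to the involutory field automorphism. It therefore fixes $(q_0^d-1)/(q_0-1)$ points, where $q=q_0^2$.

\begin{proof}[Proof of Theorem~$\ref{thm:PGaL}$]
Let $\Omega$ be the set of $1$-subspaces of $V=\FF_q^d$. The condition in the theorem says that $j\geq1$ and $r\equiv1\pmod8$.

Suppose first that it holds. In Notation~\ref{nota:GL}, $R$ consists of monomial matrices. Acting coordinatewise on $V$, the map $\theta$ of Lemma~\ref{lm:theta} normalizes $R$ and has order $2^{j+1}$. Let $Z$ be the group of scalars in $R$. Then $P=(R\rtimes\la\theta\ra)/Z$ is a double of $Q=(R\rtimes\la\phi\ra)/Z\in\Syl_2(\PGaL_d(q))$. It acts on $X=(V\setminus\{0\})/Z$, and through $\la\theta\ra$ on the odd part $U$ of $\FF_q^\times$. As $\Omega$ is the set of $U$-orbits on $X$, it is extendable by Lemma~\ref{lm:cancel}. Lemma~\ref{lm:nonsplit} with $N=R/Z$ shows that $\PGaL_d(q)$ is not a perfect code.

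Conversely, let $P\leq\Sym(\Omega)$ be a non-split double of $Q\in\Syl_2(\PGaL_d(q))$.

\textsf{Case 1:} $q$ is even. Here $Q=U\rtimes\la\phi\ra$ with $U$ unitriangular. The orbits of $Q$ have the distinct lengths $1,q,\dots,q^{d-1}$, and $U$ is regular on their Cartesian product. So $P=UP_\omega$ for a point $\omega$ of this product, and $Q_\omega\cong\la\phi\ra$. By Lemma~\ref{lm:cyclic}, $j\geq1$ and $P_\omega$ has a unique involution $\sigma$.

Modulo $q$, an involution of $Q$ fixes $1$ point of $\Omega$ if it lies in $U$, and $1+\sqrt q$ points otherwise. As $U$ is generated by involutions, $U\trianglelefteq P$. Thus $\ZZ(U)\cong\FF_q$ is an $\FF_2P_\omega$-module, and it is free over $\FF_2\la\sigma\ra$ by the normal basis theorem. By Chouinard's theorem~\cite{C1976}, a module that is projective over every elementary abelian subgroup is projective. So $\ZZ(U)$ is free over $\FF_2P_\omega$, and $2^{j+1}$ divides $f$, a contradiction.

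\textsf{Case 2:} $q$ is odd and $d=2$. The group $\PGaL_2(q)$ is $3$-transitive, and the stabilizer of three points has order $f$. So $j\geq1$ by Lemma~\ref{lm:diamond}. Identify $\Omega$ with $\FF_q\cup\{\infty\}$. Then $Q=C\rtimes\la w,\phi\ra$, where $C\in\Syl_2(\FF_q^\times)$ has order at least $8$ and $w\colon v\mapsto v^{-1}$. The dihedral group $C\la w\ra$ is generated by the involutions of $Q$ with at most two fixed points. Hence $C\trianglelefteq P$.

Let $P_0$ be the centralizer in $P$ of the subgroup of order $4$ in $C$. As $w$ inverts $C$, we have $P_0\not\leq Q$. The group $(P_0\cap Q)/C$ is faithful on $C$, and it is generated by $v\mapsto v^\rho$, where $\rho=\pm r\equiv1\pmod4$. By Lemma~\ref{lm:split}(b) with $Y=\FF_q^\times$ and Lemma~\ref{lm:cyclic}, $P_0/C$ is cyclic. So $v\mapsto v^\rho$ is a square in $P_0/C$. The action on $C$ gives $\rho\equiv1\pmod8$, and the action on $\FF_q^\times/C$ then gives $r\equiv1\pmod8$ by Lemma~\ref{lm:Jacobi}.

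\textsf{Case 3:} $q$ is odd and $d\geq3$. Use Notation~\ref{nota:GL}, with bars for images in $\PGL_d(q)$. Then $Q=\overline R\rtimes\la\phi\ra$, where $\phi=1$ if $\varepsilon=2$. We claim that the generators of $\overline B_1,\dots,\overline B_k$ are the elements $g\in Q$ of order $c$ with the following property:
\begin{itemize}
\item if $\varepsilon=2$, then $g$ fixes exactly $\nu_{d-2}$ points;
\item if $\varepsilon=1$, then both $g$ and $g^{c/2}$ fix exactly $\nu_{d-1}+1$ points.
\end{itemize}
The generators have this property. For the converse, note that a linear map has fewer than $q$ eigenspaces, and that their number is congruent modulo $q$ to its number of fixed points in $\Omega$. So a linear map with $\nu_{d-2}$ fixed points has an eigenspace of dimension $d-2$. One with $\nu_{d-1}+1$ fixed points has two eigenspaces, one of which has dimension $d-1$ because $2\nu_{d-2}<\nu_{d-1}$. If $\varepsilon=1$, then $g^{c/2}$ is linear since $2^j$ divides $c/2$. It therefore fixes a hyperplane pointwise. So does $g$, which has the same fixed points, and hence $g$ is linear as $d\geq3$. In both cases $g$ lifts to an element of $R$ whose fixed space has codimension $\varepsilon$. This lift has order $c$, and the claim follows from Lemma~\ref{lm:generators}.

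Thus $P$ permutes the groups $\overline B_i\cong B_i$. Distinct members of $\Sigma$ have distinct images, so $P$ acts on $\Sigma$. By Lemma~\ref{lm:split}(a), the kernel $P_0$ is a double of $\overline B\rtimes\la\phi\ra$. Also $\overline B\trianglelefteq P_0$, since either $\phi=1$ or $\overline B=\overline B_1\cdots\overline B_k$. The regular $\overline B$-orbits consist of the points with all components nonzero, and their number is odd. By Lemma~\ref{lm:split}(b), $P_0/\overline B$ is a non-split double of $\la\phi\ra$. It acts on $\overline B_1$, so Lemma~\ref{lm:cyclic} shows that $j\geq1$ and that $r$ is a square modulo $c$. As $c\geq8$, we get $r\equiv1\pmod8$.
\end{proof}

\begin{lemma}\label{lm:unitary}
Let $q\geq3$, and let $M=\PGaU_3(q)$ act on the $q^3+1$ isotropic points. If $M$ contains an odd permutation, then $M$ is a perfect code of $S_{q^3+1}$.
\end{lemma}

\begin{proof}
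Identify the points with $\infty$ and the pairs $(\alpha,\beta)\in\FF_{q^2}^2$ such that $\alpha^{q+1}+\beta+\beta^q=0$. Since $\PSU_3(q)\la\phi\ra$ has odd index in $M$, the permutation $\phi$ is odd. It has order $2^{j+1}$, and $\phi^{2^i}$ fixes $r^{2^i}+1$ points for $0\leq i\leq j$. So its number of cycles of even length is
\[
\sum_{i=1}^j\frac{r^{2^i}-r^{2^{i-1}}}{2^i}+\frac{q^3-q}{2^{j+1}}.
\]
If $r=2$, then $j\geq1$ and exactly two terms are odd. If $r\geq8$ is even, then no term is odd. If $r$ is odd, then only the term with $i=1$ can be odd. Hence $j\geq1$ and $r\equiv3\pmod4$.

The stabilizer of $\infty$ and $(0,0)$ has a Sylow $2$-subgroup $Q=\la x\ra\rtimes\la\phi\ra$, where $x\colon(\alpha,\beta)\mapsto(\lambda\alpha,\lambda^{q+1}\beta)$ with $\lambda$ of order $c=(q^2-1)_2\geq16$. By Lemma~\ref{lm:diamond}, it suffices to rule out a non-split double $P$ of $Q$ acting on the other $q^3-1$ points. As $Q'=\la x^2\ra$, the involution $z=x^{c/2}$ is central in $P$. It moves $q(q^2-1)$ points, and $\la x\ra$ is semiregular on them. By Lemma~\ref{lm:split}(b), $P=\la x\ra P_\omega$ for one of these points $\omega$, and $Q_\omega=\la\psi\ra$ with $x^\psi=x^r$. Since $\psi$ inverts $x^{c/4}\in Q'$, it is not a square in $P$. So $P_\omega$ is generalized quaternion, and its involution $\sigma$ satisfies $x^\sigma=x^q=xz$.

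Take $a\in P_\omega\setminus Q$, so that $a^2=\sigma$. Replacing $a$ by $a\psi$ if necessary, assume that $a$ inverts $x^{c/4}$. Now $a$ normalizes $\CC_Q(Q')=\la x,\sigma\ra$, but by Lemma~\ref{lm:cyclic} it does not normalize $\la x\ra$. Thus $x^a=x^u\sigma$ with $u$ odd. We have $(x^u\sigma)^4=x^{4u}$, whence $u\equiv-1\pmod4$, and $(x^u\sigma)^i=x^{ui}z^{(i-1)/2}\sigma$ for odd $i$. Therefore $xz=x^{a^2}=(x^u\sigma)^u\sigma=x^{u^2}z$. So $u^2\equiv1\pmod c$, which gives $x^{u+1}\in\la z\ra$. But $(ax^i)^2=x^{(u+1)i}z^{(i+1)/2}$ for odd $i$. Hence $ax$ or $ax^{-1}$ is an involution, a contradiction.
\end{proof}

\section{Diagonal type and proof of Theorem~\ref{thm:main}}\label{sec:7}

Let $T$ be a non-abelian simple group, let $A\in\Syl_2(\Aut(T))$, and let $S=A\cap T$. The group $D(T)=T^2.(\Out(T)\times S_2)\leq\Sym(T)$ is generated by $\iota\colon t\mapsto t^{-1}$ and the maps
\[
(u,v)\colon t\mapsto u^{-1}tv,\quad\text{where }u,v\in\Aut(T)\text{ and }uT=vT.
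\]
We identify $u\in\Aut(T)$ with $(u,u)$. Then the stabilizer of $1$ is $\Aut(T)\times\la\iota\ra$, the fixed set of $X\leq\Aut(T)$ is $\CC_T(X)$, and
\begin{equation}\label{eq:Q}
Q=(S\times S)A\la\iota\ra\in\Syl_2(D(T)).
\end{equation}

\subsection{Odd permutations}

A maximal subgroup of $S_n$ other than $A_n$ contains an odd permutation. For diagonal type this is a strong restriction.

\begin{lemma}\label{lm:parity}
Let $k\geq2$. If the group $T^k.(\Out(T)\times S_k)$ of degree $|T|^{k-1}$ contains an odd permutation, then $k=2$ and $S$ is dihedral or semidihedral. If $S$ is non-abelian dihedral or semidihedral, then $\iota$ is odd.
\end{lemma}

\begin{proof}
The perfect group $T^k$ consists of even permutations. By the theorems of Burnside and Brauer--Suzuki, $S$ is neither cyclic nor generalized quaternion; in particular $4$ divides $|T|$. Let $k\geq3$. On $T^{k-1}$, applying a permutation of $T$ to one coordinate is even, and so is interchanging two coordinates. Hence the automorphisms of $T$ and the transpositions of $S_k$ act as even permutations.

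Now let $k=2$, and let $I(X)$ be the number of solutions of $t^2=1$ in $X\subseteq T$. We claim that $I(T)\equiv I(S)\pmod4$. Let $t\in T\setminus S$ be an involution. Then $S_0=S\cap S^t$ is a proper subgroup of $S$ normalized by $t$, and $I(StS)=|S:S_0|\,I(St)=|S:S_0|\,I(S_0t)$. If $S_0\neq1$, then multiplication by an involution in $S_0\cap\ZZ(S_0\la t\ra)$ shows that $I(S_0t)$ is even. So $4$ divides $I(StS)$ in every case, and the claim follows. Thus $\iota$ is odd if and only if $I(S)\equiv2\pmod4$. This congruence holds if $S$ is non-abelian dihedral or semidihedral.

Suppose that $S$ is neither dihedral nor semidihedral. Then $|S|\geq8$, and $4$ divides $I(S)$ by~\cite[Theorem~4.9]{I1976} and~\cite[III.11.9]{H1967}. So $\iota$ is even. An involution of $S\cap\ZZ(A)$ lies in $(I(S)-2)/2$ four-subgroups of $S$. This number is odd, so $A$ normalizes one of them, say $E$. Let $t_1,\dots,t_m$ represent the left cosets of $E$ in $T$, and let $u\in A$. The permutation $u_0\colon t_ie\mapsto t_ie^u$ $(e\in E)$ is even because $m$ is even. Moreover $uu_0^{-1}$ lies in the centralizer $E\wr S_m$ of the right multiplications by $E$, and this group consists of even permutations. So $u$ is even. By~\eqref{eq:Q}, $D(T)$ has no odd permutation.
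\end{proof}

By~\cite{GW1965,ABG1973}, the simple groups with $S$ dihedral are $A_7$ and $\PSL_2(q)$ with $q\geq5$ odd. Those with $S$ semidihedral are $M_{11}$, $\PSL_3(q)$ with $q\equiv3\pmod4$, and $\PSU_3(q)$ with $q\equiv1\pmod4$. Each of these groups has one class of involutions, and $A/S$ is abelian.

For $T\neq A_7$ in this list, $A$ has a self-centralizing cyclic normal subgroup $C$ as in Table~\ref{tab:C}. There $\delta=\gcd(3,q-1)$ for $\PSL_3(q)$ and $\delta=\gcd(3,q+1)$ for $\PSU_3(q)$; we put $\delta=1$ for $\PSL_2(q)$. For the groups of Lie type, $C$ is the Sylow $2$-subgroup of a cyclic maximal torus, taken in $\PGL_2(q)$ if $T=\PSL_2(q)$. The group $A$ is generated by $C$, a Weyl involution $w\in S$, and the field automorphism $\phi$ or, for $\PSL_3(q)$, a graph automorphism inverting the torus. The element $w$ raises the torus to the power $-1$, $q$ or $-q$ for $\PSL_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$ respectively. So in the last two rows, the generators $-1$ and $r$ of $A/C$ act as these powers on the cyclic group $\CC_T(C)$ as well.

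\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\hline
$T$&$|C|$&$A/C\leq\Aut(C)$&$|\CC_T(C)|$\\
\hline
$M_{11}$&$8$&$\la3\ra$&\\
$\PSL_2(q)$, $f$ odd&$(q^2-1)_2/2$&$\la-1\ra$&\\
$\PSL_2(q)$, $f$ even&$(q-1)_2$&$\la-1,r\ra$&$(q-1)/2$\\
$\PSL_3(q)$, $\PSU_3(q)$&$(q^2-1)_2$&$\la-1,r\ra$&$(q^2-1)/\delta$\\
\hline
\end{tabular}
\caption{The subgroup $C$ of $A$}\label{tab:C}
\end{table}

In every row, the involutions of $S\setminus C$ form one $C$-class. Let $w$ be one of them, let $y\in C$ have order $4$, and put $z=y^2$. Then $y^w=y^{-1}$ and $\CC_C(w)=\la z\ra$. For $T=A_7$ take $w=(1\,3)(2\,4)$, $y=(1\,3\,2\,4)(5\,6)$ and $z=y^2$, so that $S=\la w,y\ra$ and $A=S\times\la(5\,6)\ra$.

\subsection{The groups $D(T)$}

\begin{lemma}\label{lm:necessary}
Let $S$ be dihedral or semidihedral. If $D(T)$ is not a perfect code of $\Sym(T)$, then $T$ is as in {\rm(b)} or {\rm(c)} of Theorem~$\ref{thm:main}$.
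\end{lemma}

\begin{proof}
Let $P\leq\Sym(T)$ be a non-split double of $Q$. By Lemma~\ref{lm:split}(b) with $B=1\times S$, there is a point $\omega$ such that $P_\omega\not\leq Q$ and $Q_\omega\in\Syl_2(D(T)_\omega)$. Conjugating in $D(T)$, we may assume that $\omega=1$ and $Q_\omega=A\times\la\iota\ra$. Then $Q\cap T^2$ is a Sylow subgroup of $T^2$ containing the diagonal copy of $S$, so~\eqref{eq:Q} still holds.

Put $z_1=(z,1)$ and $z_2=(1,z)$. The group $Q'$ lies in $S\times S$, and it contains $z_1$, $z_2$, $S'\times S'$ and all $(s^{-1},s)$ with $s\in S$. As $S/S'$ is elementary abelian, $Q'\cap A=S$. If $S$ is non-abelian, then $\ZZ(Q')=\la z_1,z_2\ra$; otherwise $Q'=\la z_1,z_2,(w,w)\ra$. In both cases $z_1$ and $z_2$ are the only fixed-point-free elements of $\ZZ(Q')$, and $\iota$ interchanges them. Therefore $\hat A=\CC_{P_\omega}(z_1)$ is a non-split double of $A$, and it normalizes $S$.

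We make two observations about any $a\in\hat A\setminus A$ that centralizes $w$ and $y$. Put $E=\la w,z\ra$.
\begin{enumerate}[\rm(i)]
\item We have $a^2\notin\la z\ra$, for otherwise $a$ or $ay$ is an involution.
\item $T$ is neither $A_7$ nor $\PSL_3(q)$ with $\delta=3$.
\end{enumerate}
Suppose that (ii) fails. Then $\CC_T(E)=E\times F$, where $F$ is abelian of order $3$ or $(q-1)^2/12$ respectively; in the second case $\CC_T(E)$ is a split torus. So $|F|\equiv3\pmod4$. Each element of $\CC_A(E)\setminus S$ inverts $F$, since it acts on $F$ as $(5\,6)$ or as the inverse-transpose map. By (i) and $\CC_S(\la w,y\ra)=\la z\ra$, this applies to $\gamma=a^2$. Hence $F=\CC_F(y)\times\CC_F(y\gamma)$, and $|\CC_F(g)|\equiv3\pmod4$ for some $g\in\{y,y\gamma\}$. Now $a$ centralizes $\la E,g\ra$, so it preserves the fixed set $\la z\ra\times\CC_F(g)$ of this group. As $a$ commutes with $z_1$, it permutes the cosets of $\la z\ra$ in this set. But its square acts on them by inversion, which is an odd permutation. This contradiction proves (ii).

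Suppose that $T=A_7$. The two four-subgroups of $S\cong D_8$ fix $12$ and $4$ points of $T$. So $\hat A$ normalizes each of them, and induces only inner automorphisms on $S$. Then some $a\in\hat A\setminus A$ centralizes $S$, contrary to (ii).

Hence $T$ is in Table~\ref{tab:C}. We have $C\trianglelefteq\hat A$. Indeed, if $S$ is semidihedral, then $C$ is characteristic in $S$. If $T=\PSL_2(q)$, then $C$ is characteristic in the dihedral group $A\cap\PGL_2(q)$. This group is generated by the involutions of $A$ that fix at most $q+1$ points of $T$, because an involution outside $\PGL_2(q)$ fixes $|\PGL_2(\sqrt q)|$ points. By the Frattini argument, $\hat A=C\,\CC_{\hat A}(w)$.

As $w$ inverts $y$, the group $\CC_{\hat A}(y)/C$ is a double of $\CC_A(y)/C$. Each coset of $C$ contains an element centralizing $w$, and $\CC_C(w)=\la z\ra$. So this double is non-split by (i). In the first two rows of the table $\CC_A(y)/C$ is trivial, so $T$ is in one of the last two. There $\CC_A(y)/C$ is generated by $\rho=\pm r\equiv1\pmod4$, and $\CC_{\hat A}(y)/C$ is cyclic by Lemma~\ref{lm:cyclic}. Hence there is $a\in\hat A\setminus A$, centralizing $w$ and $y$, whose square acts as the $\rho$-th power on $C$ and on $\CC_T(C)$. In particular $\rho\equiv1\pmod8$.

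The element $a$ preserves the fixed set $\CC_T(C)$ of $C$, and it normalizes
\[
\CC_Q(\la C,z_1\ra)=\{(u,v)\in C\times C\mid uT=vT\}.
\]
The orbits of this group on $\CC_T(C)$ are the cosets of the Sylow $2$-subgroup $C\cap T$. So the $\rho$-th power map on $\CC_T(C)/(C\cap T)$ is the square of a permutation, and Lemma~\ref{lm:Jacobi} applies. If $\delta=3$, it gives $q\equiv1\pmod3$, so $T=\PSL_3(q)$, contrary to (ii). Therefore $\delta=1$ and $p\equiv r\equiv1\pmod8$. This leaves $\PSL_2(q)$ with $f$ even and $\PSU_3(q)$ with $q\equiv1\pmod3$.
\end{proof}

\begin{lemma}\label{lm:sufficient}
If $T$ is as in {\rm(b)} or {\rm(c)} of Theorem~$\ref{thm:main}$, then $D(T)$ is not a perfect code of $\Sym(T)$.
\end{lemma}

\begin{proof}
We use Section~\ref{sec:5}, and write $\Phi=\phi^{2^j}$ for the $q$-th power map.

Let $T=\PSL_2(q)$. We may take $A=D\rtimes\la\phi\ra$, where $D=\{s\in\Lambda_2\mid\Phi(s)=\pm s\}/\{\pm1\}$, and $S$ consists of the elements with the sign $+$. Then $Q=N\rtimes\la\phi\ra$ with $N=(S\times S)D\la\iota\ra$. The map $\Theta$ of Lemma~\ref{lm:SL2} commutes with $\Phi$ and with multiplication by $-1$. So it induces a permutation of $T$, which normalizes $N$ and squares to $\phi\neq1$. Now Lemma~\ref{lm:nonsplit} applies to $P=N\la\Theta\ra$.

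Let $T=\PSU_3(q)$ with $q\equiv1\pmod3$. Then $T=\mathrm{SU}_3(q)$. We use the Hermitian form $(\,,)$ whose Gram matrix $J_0$ is the permutation matrix of $(1\,2)$, so that
\[
T=\{X\in\SL_3(\KK)\mid\Phi(X)=J_0(X^{-1})^{\mathsf T}J_0\}.
\]
Take $S=T\cap\Lambda_3$, of order $2(q^2-1)_2=|T|_2$. Then $Q=N\rtimes\la\phi\ra$, where $N=(S\times S)\la\iota\ra$ and $\phi$ has order $2^{j+1}$. Let $P=N\rtimes\la a\ra$, where $a$ has order $2^{j+2}$, centralizes $\iota$, and acts as $\theta$ on both copies of $S$. Identifying $a^2$ with $\phi$ makes $P$ a double of $Q$. By Lemma~\ref{lm:nonsplit}, it suffices to show that each of the $Q$-sets
\[
L=T\cap\mathcal L\cong\mathrm{GU}_2(q),\qquad T\cap\mathcal X,\qquad Y=T\setminus(\mathcal L\cup\mathcal X)
\]
is extendable. The maps $\Theta$ of Lemma~\ref{lm:SL3} commute with $\Phi$, with inversion, with transposition and with conjugation by $-J_0\in\Lambda_3$. So they preserve the first two sets, and we let $a$ act as $\Theta$ there.

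For $X\in T$ we have $(X^{-1})_{33}=X_{33}^q$. Hence $Y$ consists of the $X\in T$ such that $X\la e_3\ra=\la e_3+v\ra$ for some nonzero isotropic $v\in\la e_1,e_2\ra$. There are $(q+1)(q^2-1)=|L|/q$ such vectors $v$. The involution
\[
\tau\colon v\mapsto-v+2(v,e_1+e_3)(e_1+e_3)
\]
of $T$ is fixed by $\phi$, and $\tau e_1=-e_1$ and $\tau e_3=e_3+2e_1$. An element of $L$ fixing $\la\tau e_3\ra$ acts on $\la e_1,e_3\ra$ as a scalar $\lambda$ with $\lambda^{q+1}=1$, and has determinant $\lambda^3$. So $\lambda=1$, as $3\nmid q+1$. Thus $U=L\cap L^\tau$ consists of the $q$ maps $v\mapsto v+\beta(v,e_1)e_1$ with $\beta^q=-\beta$. It follows that $Y=L\tau L$ and that $\tau$ centralizes $U$.

Consequently, the fibres of the surjection $L\times L\to Y$, $(g,h)\mapsto g^{-1}\tau h$, are the orbits of $U$ acting by left multiplication on both coordinates. Let $P$ act on $L\times L$ as follows: $S\times S$ acts by right multiplication, $\iota$ interchanges the coordinates, and $a$ acts as $\Theta$ on both. Then the surjection is $Q$-equivariant, $N$ commutes with $U$, and $\phi$ normalizes $U$. The $Q$-set $U$ is extendable, with $a$ acting as $\beta\mapsto\theta(\beta)$. Hence $Y$ is extendable by Lemma~\ref{lm:cancel}.
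\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
The group $A_n$ has a complement in $S_n$, so it is a perfect code. The intransitive, imprimitive, product and affine maximal subgroups are perfect codes by~\cite[Proposition~4.1]{XZZ}, Lemma~\ref{lm:imprimitive}, Lemma~\ref{lm:product} and Theorem~\ref{thm:AGL}. In the other cases we use the fact that $M$ contains an odd permutation. For diagonal type, the result follows from Lemmas~\ref{lm:parity}--\ref{lm:sufficient}.

Let $M\neq A_n$ be almost simple and $2$-transitive. Then $M$ is the normalizer of its socle, and the socle has even index in $M$. By the classification of $2$-transitive groups (see~\cite[Table~7.4]{C1999}), $M$ is $\PGaL_d(q)$, $\PGaU_3(q)$ or $\Aut(M_{22})$ in its natural action. The second is a perfect code by Lemma~\ref{lm:unitary}. A point stabilizer of the third is $\mathrm{P\Sigma L}_3(4)$ on $21$ points, which has index $3$ in $\PGaL_3(4)$. So the third is a perfect code by Theorem~\ref{thm:PGaL} and Lemmas~\ref{lm:criterion} and~\ref{lm:diamond}.

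By Theorem~\ref{thm:PGaL}, it remains to consider $\PGaL_d(q)$ with $p\equiv1\pmod8$ and $f$ even. The proof of that theorem shows that $\phi$ is a square in $S_n$, and hence even. For a generator $\xi$ of $\FF_q^\times$, the non-trivial cycles of $\diag(\xi,1,\dots,1)$ are $\nu_{d-1}$ cycles of length $q-1$. So $\PGaL_d(q)$ contains an odd permutation if and only if $d$ is even. This gives (a).

Finally, each group $M$ in (a)--(c) is maximal in $MA_n$ by the main theorem of~\cite{LPS1987}. Here $MA_n=S_n$ by the previous paragraph and Lemma~\ref{lm:parity}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:main}$]
For the first statement take $n=17^{2m}+1$ with $m\geq1$. Now let $n$ be a prime power. By~\cite{G1983}, an almost simple primitive group of degree $n$ is $2$-transitive unless $n=27$ and its socle is $\PSU_4(2)$. In that case it lies in the Weyl group $W(E_6)$, whose reflections act as products of six transpositions. It then lies in $A_{27}$ and is not maximal in $S_{27}$. So Theorem~\ref{thm:main} covers every maximal subgroup of $S_n$. None of the degrees in (a)--(c) is a prime power, since each is divisible by $q+1\equiv2\pmod8$.
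\end{proof}

\section{Primitive groups of type $\mathrm{PA}$ and proof of Theorem~\ref{thm:PA}}\label{sec:8}

\begin{lemma}\label{lm:swap}
Let $N=H_1\times\dots\times H_k$ be a normal subgroup of $G$ whose factors are permuted by $G$. Let $M\leq G$ with $G=NM$ and $M\cap N=\prod_i(M\cap H_i)$. If some involution of $G/N$ moves every $H_i$, then $M$ is a perfect code of $G$.
\end{lemma}

\begin{proof}
Let $P\leq G$ be a double of $Q\in\Syl_2(M)$. As $Q$ maps onto a Sylow $2$-subgroup of $G/N$, some $g\in Q$ with $g^2\in N$ moves every $H_i$. Let $X$ be the product of one factor from each pair interchanged by $g$, and let $S=Q\cap X$. Then $N=X\times X^g$ and $Q\cap N=S\times S^g$. Since $g$ centralizes $g^2$, we have $g^2=ss^g$ for some $s\in S$. Replacing $g$ by $gs^{-1}$, we may assume that $g^2=1$.

By Lemma~\ref{lm:split}(a), $P\setminus Q$ contains an element $ab^g$ with $a,b\in X$. Its square lies in $S\times S^g$, and its conjugate $ba^g$ by $g$ lies in the same coset of $S\times S^g$ as $ab^g$. Hence $bS=aS=a^{-1}S$. So $P\setminus Q$ contains $a(a^{-1})^g$, and therefore also the involution $a(a^{-1})^gg=aga^{-1}$.
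\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:PA}$]
In a primitive group of type $\mathrm{PA}$, the socle is transitive, and its point stabilizer is the product of its intersections with the simple factors. So (a) follows from Lemma~\ref{lm:swap}. The sufficiency in (b) follows from that lemma and~\cite[Lemma~7.1(c)]{QSXZZ}.

Conversely, suppose that $L\wr K$ is a perfect code of $H\wr K$ but $L$ is not a perfect code of $H$. Let $S\la b\ra\leq H$ be a non-split double of $S\in\Syl_2(L)$, and let $Q=S\wr W$ with $W\in\Syl_2(K)$. The double $Q\la(b,\dots,b)\ra$ of $Q$ splits. So it contains an involution $(b_1,\dots,b_k)\pi$ with $\pi\in W$ and all $b_i\in bS$. Then $\pi^2=1$, and $b_i^2=1$ whenever $\pi$ fixes $i$. Since $bS$ contains no such element, $\pi$ is a fixed-point-free involution.
\end{proof}

\end{document}
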